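# A Cube-Root Bound for Corners in Quasirandom Groups

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $G$ be a finite group whose nontrivial irreducible representations have dimension at least $D$. We prove that every subset of $G\times G$ of density $\exp(-c(\log D)^{1/3})$ contains a corner $\{(x,y),(xa,y),(x,ay)\}$, and does so for almost every $a\in G$. To our knowledge, the best previous exponent was $1/4$, due to Jaber, Lovett, and Ostuni. It follows that deciding $xyz=1$ in $\mathrm{SL}_2(q)$ takes $\Omega(n^{1/3})$ nondeterministic bits in the three-party Number-on-Forehead (NOF) model, where $n$ is the input length. Three randomized bits suffice. Viola's conjecture that the density bound is polynomial in $|G|$ remains open.

We adapt the method of Wang, Wu, and Yang, who prove corruption bounds for cylinder intersections by combining grid regularity with a mixing estimate for group products. The new difficulty is that regularizing one factor of a cylinder intersection makes the other two sparse. We handle it with one extremal choice of a cube whose sides carry unequal weights.

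## 1 Introduction

How dense can a set be if it contains no corner? A *corner* in a finite group $G$ is a triple $(x,y),(xa,y),(x,ay)\in G\times G$ with $a\ne1$. The question is closely tied to the NOF model [CFL83]. A cheap deterministic protocol that checks $xyz=1$ partitions $G\times G$ into few corner-free sets. Randomized protocols make this check at constant cost, so discrepancy gives no useful lower bound.

**Abelian groups.** Behrend's construction [Beh46] gives corner-free sets of density $\exp(-O(\sqrt{\log|G|}))$ in cyclic groups. Jaber, Liu, Lovett, Ostuni, and Sawhney [JLLOS25] proved an upper bound of the same shape for abelian groups, with exponent $1/600$ in place of $1/2$.

**Quasirandom groups.** A nontrivial group is *$D$-quasirandom* if every nontrivial irreducible complex representation has dimension at least $D$ [Gow08]. The standard example is $\mathrm{SL}_2(q)$, with $D\ge(q-1)/2$. Austin [Aus16] bounded the density of corner-free sets in such groups by $(\log D)^{-\Omega(1)}$. Viola [Vio19] conjectured a bound of $|G|^{-\Omega(1)}$ for $\mathrm{SL}_2(q)$. This paper addresses the resulting quantitative question.

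> *How fast does the density of corner-free sets decay with the quasirandomness of the group?*

We improve the known rate, but we do not reach the conjectured one.

### 1.1 Our contributions

**Definition 1.1 (Group product problem).** In $\mathrm{Prod}_G$, the input is $(x,y,z)\in G^3$. Alice sees $(y,z)$, Bob sees $(x,z)$, and Charlie sees $(x,y)$. They must accept exactly when $xyz=1$.

Our main result bounds corner-free sets. It also shows that almost every group element occurs as a common difference. All logarithms are to base $2$.

**Theorem 1.2 (Corners).** *Let $d\ge1$ be an integer, and let $G$ be $D$-quasirandom with $\log D\ge2^{20}d^3$. Let $S\subseteq G\times G$ have density at least $2^{1-d}$. Then all but a $3D^{-1/16}$ fraction of the elements $a\in G$ satisfy*
$$\Pr_{x,y\in G}\big[(x,y),\,(xa,y),\,(x,ay)\in S\big]\ \ge\ \tfrac12\cdot2^{-2^{16}d^3}.$$
*In particular, in every $D$-quasirandom group, corner-free sets have density at most $4\cdot2^{-(\log D)^{1/3}/128}$.*

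The proof uses only one mixing inequality. It therefore applies to all quasirandom Latin squares, which are defined in Section 2.

**Theorem 1.3 (Nondeterministic lower bound).** *Deciding membership in a $\lambda$-quasirandom Latin square requires at least $\frac1{64}(\log(1/\lambda))^{1/3}-1$ bits of nondeterministic three-party NOF communication. For $G=\mathrm{SL}_2(q)$ and $n=\lceil\log|G|\rceil$, the problem $\mathrm{Prod}_G$ requires $\Omega(n^{1/3})$ bits.*

### 1.2 Related work

The closest result is due to Jaber, Lovett, and Ostuni [JLO24]. They obtained the exponent $1/4$ for corners in quasirandom groups and for the NOF complexity of pseudorandom permutation functions. The bound of [JLLOS25] extends to nonabelian groups through abelian subgroups, with a much smaller exponent.

Kelley, Lovett, and Meka [KLM24] separated randomized from nondeterministic NOF communication with exponent $1/3$, and Kelley and Lyu [KL25] raised this to $1/2$. Their hard function has many accepting inputs above a typical pair $(x,y)$. A Latin square has exactly one, and their bounds do not apply to it.

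Our overall plan comes from Wang, Wu, and Yang [WWY26], who use the decomposition of Abboud, Fischer, Kelley, Lovett, and Meka [AFKLM24] to separate quantum from randomized NOF communication. We also borrow four more specific ideas:

- increasing the density relative to a cube, from Shkredov [Shk06] and [JLO24];
- trading density against a small power of the volume, from [KL25];
- controlling lower tails by nonnegative odd moments, from Kelley and Meka [KM23];
- decoupling the two regular factors, from [KLM24].

The new ingredients are the unequal weights in Step 1 below and their combination with the transfer in Step 3. Together they remove the need for a counting lemma relative to sparse graphs.

### 1.3 Technical Overview

**Hard distributions and corruption bound.** Let $\mu_1$ be uniform on the triples with $xyz=1$, and let $\mu_0$ be uniform on $G^3$. Each player's view has the same law under both. We show that every cylinder intersection $\mathsf c$ with $\mu_1(\mathsf c)\ge2^{1-d}$ has $\mu_0(\mathsf c)\ge2^{-O(d^3)}$.

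**Step 1. Choose a cube.** Consider cubes $X\times Y\times Z$ whose sides have measures $\xi,\eta,\zeta$. Let $\alpha$ be the $\mu_1$-mass of $\mathsf c$ in the cube, divided by $\xi\eta\zeta$. We maximize
$$\alpha\cdot(\xi\eta)^{1/K}\cdot\zeta^{1/L},\qquad K=\Theta(d),\quad L=\Theta(d^3/d)=\Theta(d^2).$$
The triples of $\mathsf c$ in the cube with $xyz=1$ project to three graphs. Those on $Y\times Z$ and $X\times Z$ have density at least $2^{-O(d^2)}$.

**Step 2. Derive the grid-norm bound.** Since $L=\Theta(d^2)$, restricting $Z$ to a single neighborhood in one of these two graphs costs little in the potential. Maximality then shows that both graphs are regular, even though they are sparse.

**Step 3. Transfer to the Latin square.** Regularity shows that all but a $2^{-\Theta(d)}$ fraction of the pairs $(x,y)$ have many common neighbors in $Z$. The graph on $X\times Y$ may have density only $2^{-\Theta(d^3)}$, so it could lie entirely in the exceptional set. However, we bound that set by a polynomial which is an average of signed products $u(x)v(y)$. The mixing inequality transfers this bound to the triples with $xyz=1$.

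**Step 4. Deduce the theorems.** Counting common neighbors gives the corruption bound, and Theorem 1.3 follows. For Theorem 1.2, we also show that the number of corners is nearly independent of the common difference.

## 2 Preliminaries

**Notation.** Expectations, inner products, and norms on finite sets use the uniform probability measure. We identify sets with their indicators and write $\mu(u)=\mathbb E_\mu[u]$. For a real number $s$, put $s_+=\max(s,0)$ and $s_-=\max(-s,0)$.

**Latin squares.** Let $\mathcal X,\mathcal Y,\mathcal Z$ be sets of size $N\ge2$. A set $\Lambda\subseteq\mathcal X\times\mathcal Y\times\mathcal Z$ is a *Latin square* if any values of two coordinates extend to exactly one triple of $\Lambda$. Let $\mu_1$ be uniform on $\Lambda$, and let $\mu_0$ be uniform on the whole product.

We call $\Lambda$ *$\lambda$-quasirandom*, for $0<\lambda\le1$, if all real functions $u(x)$, $v(y)$, $w(z)$ satisfy
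$$|\mu_1(uvw)-\mu_0(uvw)|\le\lambda\,\|u\|_2\|v\|_2\|w\|_2.\tag{2.1}$$
Take $u,v,w$ to be the indicators of the three coordinates of one triple in $\Lambda$. Then $N^{-2}-N^{-3}\le\lambda N^{-3/2}$, and hence
$$\mu_0(\Lambda)=1/N\le4\lambda^2.\tag{2.2}$$

**Theorem 2.1 ([Gow08, BNP08]).** *If $G$ is $D$-quasirandom, then $\{(x,y,z)\in G^3:xyz=1\}$ is a $D^{-1/2}$-quasirandom Latin square.*

**Communication complexity.** A *cylinder intersection* is a function
$$\mathsf c(x,y,z)=\mathsf f(y,z)\,\mathsf g(x,z)\,\mathsf h(x,y)$$
with Boolean factors. A nondeterministic NOF protocol of cost $t$ writes the set of accepted inputs as a union of at most $2^t$ cylinder intersections.

## 3 Randomized protocol

Membership in any Latin square $\Lambda$ has a three-bit randomized protocol. The public coins specify a uniformly random map $r:\mathcal X\to\{0,1\}^2$.

1. Bob announces $r(x)$.
2. Alice computes the unique $x^*$ with $(x^*,y,z)\in\Lambda$. She accepts if $r(x^*)=r(x)$.

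Every triple of $\Lambda$ is accepted, and every other triple is accepted with probability $1/4$. Theorem 1.3 thus gives an $O(1)$ versus $\Omega(n^{1/3})$ separation for $\mathrm{Prod}_{\mathrm{SL}_2(q)}$.

## 4 Lower bound

Both theorems follow from one estimate, proved in Section 4.1.

**Lemma 4.1 (Corruption bound).** *Let $d\ge1$ be an integer, and let $\Lambda$ be $\lambda$-quasirandom with $\lambda\le2^{-2^{18}d^3}$. For every cylinder intersection $\mathsf c$,*
$$\mu_1(\mathsf c)\ge2^{1-d}\quad\Longrightarrow\quad\mu_0(\mathsf c)\ge2^{-2^{16}d^3}.$$

*Proof of Theorem 1.3.* A protocol of cost $t$ yields a cylinder intersection $\mathsf c\subseteq\Lambda$ with $\mu_1(\mathsf c)\ge2^{-t}$. By (2.2), $\mu_0(\mathsf c)\le4\lambda^2$.

Put $d=t+1$. If $\lambda\le2^{-2^{18}d^3}$, then $4\lambda^2<2^{-2^{16}d^3}$, which contradicts Lemma 4.1. Hence $2^{18}(t+1)^3>\log(1/\lambda)$, as claimed. For $\mathrm{SL}_2(q)$, Theorem 2.1 gives $\log(1/\lambda)=\Omega(\log q)=\Omega(n)$ for large $q$. ∎

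For Theorem 1.2 we also need a discrepancy estimate. Its proof, in Appendix A, is a standard Cauchy–Schwarz argument in the style of [BNS92, Aus16].

**Claim 4.2.** *Let $G$ be $D$-quasirandom and put $\lambda=D^{-1/2}$. If $s:G\to[-1,1]$ has mean zero and $\mathsf c$ is a cylinder intersection on $G^3$, then*
$$\big|\mathbb E_{x_1,x_2,x_3}[s(x_1x_2x_3)\,\mathsf c(x_1,x_2,x_3)]\big|\le(2\lambda)^{1/4}.$$

*Proof of Theorem 1.2.* Let $\kappa(a)$ be the probability in the theorem, and put $\bar\kappa=\mathbb E_a\kappa(a)$. Define
$$\mathsf c(x,y,z)=S\big((yz)^{-1},y\big)\cdot S\big(x,(zx)^{-1}\big)\cdot S(x,y).$$
For $a=(yzx)^{-1}$ we have $(yz)^{-1}=xa$ and $(zx)^{-1}=ay$. So $\kappa(a)$ is the mean of $\mathsf c$ on the triples with $yzx=a^{-1}$. In particular, $\mu_0(\mathsf c)=\bar\kappa$, and $\mu_1(\mathsf c)=\kappa(1)$ is the density of $S$.

Put $\lambda=D^{-1/2}\le2^{-2^{19}d^3}$. Theorem 2.1 and Lemma 4.1 give
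$$\bar\kappa\ge2^{-2^{16}d^3}\ge\lambda^{1/8}.$$
Let $E=\{a:\kappa(a)<\bar\kappa/2\}$, and let $\beta$ be its density. Apply Claim 4.2 with $s(w)=E(w^{-1})-\beta$ and the variables in the order $y,z,x$. This gives
$$\beta\bar\kappa/2\le\big|\mathbb E_a[(E(a)-\beta)\kappa(a)]\big|\le(2\lambda)^{1/4}.$$
Hence $\beta\le3\lambda^{1/8}=3D^{-1/16}$, which proves the first assertion.

Since $\beta<1/2$, some $a\ne1$ lies outside $E$, so $S$ contains a corner. For the last assertion, take $d=\lfloor(\log D)^{1/3}/128\rfloor$. If this is zero, the stated bound exceeds $1$. ∎

### 4.1 Corruption bound via an extremal cube

Fix $d,\Lambda,\mathsf c$ as in Lemma 4.1, with $\mu_1(\mathsf c)\ge2^{1-d}$. Let $A=\mathsf c\cap\Lambda$. We use the parameters
$$p=2d+2,\qquad m=32p,\qquad K=2m,\qquad L=64dK,\qquad M=2^{d(K+1)},\qquad v_0=2^{-dL}.$$
Since $p\le4d$, we have $K\le2^8d$, $\ m+1\le2^8d$, $\ \log M\le2^9d^2$, and $dL\le2^{14}d^3$. The hypothesis on $\lambda$ therefore implies
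$$\lambda M^{m+1}\le v_0,\qquad v_0\ge2^{-2^{14}d^3}.\tag{4.1}$$

For a nonempty cube $\mathcal B=X\times Y\times Z$, put $\xi=|X|/N$, $\eta=|Y|/N$, and $\zeta=|Z|/N$. Define
$$v(\mathcal B)=\xi\eta\zeta,\qquad\alpha(\mathcal B)=\frac{|A\cap\mathcal B|}{v(\mathcal B)N^2},\qquad\Phi(\mathcal B)=\alpha(\mathcal B)\,(\xi\eta)^{1/K}\zeta^{1/L}.$$
Call $\mathcal B$ *admissible* if $v(\mathcal B)\ge\lambda$. Fix an admissible cube $\mathcal B=X\times Y\times Z$ that maximizes $\Phi$, and abbreviate $\alpha=\alpha(\mathcal B)$ and $v=v(\mathcal B)$.

For $y\in Y$, let $\Gamma(y)\subseteq Z$ be the set of last coordinates of the triples in $A\cap\mathcal B$ that contain $y$. Define $\Gamma(x)\subseteq Z$ for $x\in X$ in the same way. Two coordinates determine a triple, so $|\Gamma(y)|$ counts the triples of $A\cap\mathcal B$ through $y$, and likewise for $x$.

**Lemma 4.3 (Size and min-degree).** *We have $\alpha\ge2^{1-d}$, $\ \xi\eta\ge2^{-dK}$, and $v\ge v_0$. Moreover, for all $x\in X$ and $y\in Y$,*
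$$|\Gamma(y)|\ge(1-1/K)\,\alpha\xi|Z|,\qquad|\Gamma(x)|\ge(1-1/K)\,\alpha\eta|Z|.$$
*In particular, $|\Gamma(y)|$ and $|\Gamma(x)|$ are at least $|Z|/M$.*

By this lemma, the functions
$$f_y=\frac{|Z|}{|\Gamma(y)|}\mathbf 1_{\Gamma(y)},\qquad g_x=\frac{|Z|}{|\Gamma(x)|}\mathbf 1_{\Gamma(x)}$$
on $Z$ have mean $1$ and take values in $[0,M]$.

**Lemma 4.4 (Grid norm bound).** *For independent uniform $y,y'\in Y$ and $x,x'\in X$,*
$$\mathbb E\big[\langle f_y,f_{y'}\rangle^m\big]\le4^p,\qquad\mathbb E\big[\langle g_x,g_{x'}\rangle^m\big]\le4^p.$$

The left-hand sides are the $2m$-th powers of the $U(2,m)$ grid norms of $f$ and $g$. On $X\times Y$, define
$$T(x,y)=\langle f_y,g_x\rangle-1.$$

**Lemma 4.5 (Moment on the Latin square).** *We have $\mu_1(\mathbf 1_{\mathcal B}\cdot T^p)\le10\cdot8^{-p}\,v$.*

Lemmas 4.3 and 4.4 are proved in Section 4.1.1, and Lemma 4.5 in Section 4.1.2.

*Proof of Lemma 4.1.* Since $p$ is even, Markov's inequality and Lemma 4.5 give
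$$\mu_1\big(\mathcal B\cap\{T\le-\tfrac12\}\big)\le10\cdot4^{-p}v\le2^{-d}v\le\alpha v/2.$$
Also $\mu_1(A\cap\mathcal B)=\alpha v$. So at least $\alpha vN^2/2$ triples $(x,y,z)\in A\cap\mathcal B$ have $T(x,y)>-1/2$. These triples have distinct pairs $(x,y)$. For each of them, Lemma 4.3 gives
$$|\Gamma(x)\cap\Gamma(y)|=(1+T(x,y))\,\frac{|\Gamma(x)||\Gamma(y)|}{|Z|}\ge\frac{\alpha^2\xi\eta|Z|}8=\frac{\alpha^2vN}8.$$

Take any $z'\in\Gamma(x)\cap\Gamma(y)$. Each of the pairs $(x,y)$, $(x,z')$, $(y,z')$ lies in some triple of $\mathsf c$. Thus all three factors of $\mathsf c$ equal $1$ at $(x,y,z')$. Counting these points and using (4.1),
$$\mu_0(\mathsf c)\ge\frac{\alpha^3v^2}{16}\ge2^{-3d-1}\cdot2^{-2^{15}d^3}\ge2^{-2^{16}d^3}.\qquad∎$$

#### 4.1.1 Regularity of the extremal cube

*Proof of Lemma 4.3.*

**Step 1. Bound the size.** By (2.1), $\mu_1(\mathcal B)\le v+\lambda\sqrt v\le2v$, because $v\ge\lambda\ge\lambda^2$. Hence $\alpha\le2$.

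The full cube is admissible and has potential $\mu_1(\mathsf c)\ge2^{1-d}$. So $\Phi(\mathcal B)\ge2^{1-d}$, which gives
$$\alpha\ge2^{1-d},\qquad(\xi\eta)^{1/K}\zeta^{1/L}\ge2^{-d}.$$
The second inequality implies $\xi\eta\ge2^{-dK}$. Since $K\le L$, it also implies $v^{1/L}\ge2^{-d}$, that is, $v\ge v_0$.

**Step 2. Bound the degrees.** The average of $|\Gamma(y)|$ is $|A\cap\mathcal B|/|Y|=\alpha\xi|Z|$. This settles the case $|Y|=1$.

Otherwise, deleting $y$ leaves a cube of volume at least $v_0/2\ge\lambda$, which is admissible. With $X$ and $Z$ fixed, $\Phi$ is proportional to $|A\cap\mathcal B|/|Y|^{1-1/K}$. Maximality and Bernoulli's inequality give
$$1-\frac{|\Gamma(y)|}{|A\cap\mathcal B|}\le\Big(1-\frac1{|Y|}\Big)^{1-1/K}\le1-\frac{1-1/K}{|Y|}.$$
This is the claimed bound on $|\Gamma(y)|$. The argument for $x$ is symmetric. Finally, both $\alpha\xi/2$ and $\alpha\eta/2$ are at least $2^{-d}2^{-dK}=1/M$. ∎

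*Proof of Lemma 4.4.* By symmetry it suffices to treat $f$. Fix $y'\in Y$ and put $R(y)=\langle f_y,f_{y'}\rangle\in[0,M]$. Set
$$\theta_0=\frac{\lambda M}{v_0},\qquad\gamma=\frac{M^{1/L}}{1-1/K}.$$

**Step 1. Bound the upper tail.** For $t>0$, let $Y'=\{y\in Y:R(y)\ge t\}$ and $\theta=|Y'|/|Y|$. Suppose that $\theta\ge\theta_0$.

The cube $\mathcal B'=X\times Y'\times\Gamma(y')$ has volume at least $v_0\theta/M\ge\lambda$, so it is admissible. The inequality $\Phi(\mathcal B')\le\Phi(\mathcal B)$ gives
$$\alpha(\mathcal B')\le\alpha\,\theta^{-1/K}M^{1/L}.$$
Counting the triples of $A\cap\mathcal B'$ by their second coordinate,
$$\sum_{y\in Y'}|\Gamma(y)\cap\Gamma(y')|=|A\cap\mathcal B'|=\alpha(\mathcal B')\,\xi\,|Y'|\,|\Gamma(y')|.$$
By Lemma 4.3,
$$R(y)=\frac{|Z|\,|\Gamma(y)\cap\Gamma(y')|}{|\Gamma(y)|\,|\Gamma(y')|}\le\frac{|\Gamma(y)\cap\Gamma(y')|}{(1-1/K)\,\alpha\xi\,|\Gamma(y')|}.$$
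Averaging over $Y'$ yields
$$t\le\frac{\alpha(\mathcal B')}{(1-1/K)\alpha}\le\gamma\,\theta^{-1/K}.$$
So, whether or not $\theta\ge\theta_0$,
$$\Pr_y[R(y)\ge t]\le\theta_0+\min\{1,(\gamma/t)^K\}.$$

**Step 2. Integrate.** Since $K=2m$,
$$\mathbb E_y[R^m]=\int_0^{M^m}\Pr[R^m\ge s]\,ds\le\theta_0M^m+\int_0^\infty\min\{1,\gamma^{2m}/s^2\}\,ds\le1+2\gamma^m.$$
The last step uses (4.1). Now $(1-1/K)^m\ge1/2$ and $M^{m/L}=2^{p(K+1)/(2K)}\le2^p$. Therefore
$$\mathbb E_y[R^m]\le1+4\cdot2^p\le4^p,$$
because $p\ge4$. Averaging over $y'$ completes the proof. ∎

#### 4.1.2 Transfer to the Latin square

*Proof of Lemma 4.5.*

**Step 1. Control both tails.** For independent uniform $y,y'\in Y$, put
$$R=\langle f_y,f_{y'}\rangle,\qquad W=R-1=\langle f_y-1,f_{y'}-1\rangle.$$
Bernoulli's inequality gives $W_+\le R^{32}/32$. For $1\le j\le p$, Lemma 4.4 and Jensen's inequality then give
$$\mathbb E[W_+^j]\le32^{-j}\big(\mathbb E[R^m]\big)^{j/p}\le8^{-j}.$$
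Every moment of $W$ is nonnegative, because
$$\mathbb E[W^j]=\big\|\mathbb E_y(f_y-1)^{\otimes j}\big\|_2^2.\tag{4.2}$$
The exponent $p-1$ is odd, so $\mathbb E[W_-^{p-1}]\le\mathbb E[W_+^{p-1}]\le8^{1-p}$. Since $W_-\le1$, it follows that
$$\mathbb E[W^p]\le8^{-p}+8^{1-p}=9\cdot8^{-p}.$$
The same bound holds with $g$ in place of $f$.

**Step 2. Decouple.** We have $T(x,y)=\langle f_y-1,g_x-1\rangle$. For independent uniform $x\in X$ and $y\in Y$, Cauchy–Schwarz and (4.2) give
$$\mathbb E_{x,y}[T^p]=\Big\langle\mathbb E_y(f_y-1)^{\otimes p},\ \mathbb E_x(g_x-1)^{\otimes p}\Big\rangle\le9\cdot8^{-p}.\tag{4.3}$$

**Step 3. Apply mixing.** For $\mathbf z=(z_1,\dots,z_p)\in Z^p$, define
$$\phi_{\mathbf z}(x)=\prod_{i=1}^p(g_x(z_i)-1),\qquad\psi_{\mathbf z}(y)=\prod_{i=1}^p(f_y(z_i)-1).$$
Extend these functions by zero outside $X$ and $Y$. Both are bounded in absolute value by $M^p$, and
$$\mathbf 1_{\mathcal B}(x,y,z)\,T(x,y)^p=\mathbb E_{\mathbf z}\big[\phi_{\mathbf z}(x)\,\psi_{\mathbf z}(y)\,\mathbf 1_Z(z)\big].$$
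Apply (2.1) for each $\mathbf z$, average, and use (4.3):
$$\mu_1(\mathbf 1_{\mathcal B}T^p)\le\mu_0(\mathbf 1_{\mathcal B}T^p)+\lambda M^{2p}\le9\cdot8^{-p}v+\lambda M^{2p}.$$
By (4.1), $\lambda M^{2p}\le v_0M^{-30p}\le8^{-p}v$. This proves the lemma. ∎

**Remark 4.6.** The exponent $1/3$ comes from taking $\Theta(d)$-th powers of functions as large as $2^{\Theta(d^2)}$. The volume of the cube leads to the same exponent. Improving it would require changing both parts of the argument.

## AI Declaration

This manuscript, including its proofs, was produced by an AI system. It has not been independently refereed.

## Appendix A. Additional Proofs

*Proof of Claim 4.2.* We first note that every $u:G\to[-1,1]$ satisfies
$$\mathbb E_a\big|\mathbb E_w[u(w)u(aw)]-(\mathbb Eu)^2\big|\le\lambda,\qquad\mathbb E_b\big|\mathbb E_w[u(w)u(wb)]-(\mathbb Eu)^2\big|\le\lambda.\tag{A.1}$$
To see this, apply Theorem 2.1 to the triples $(a,w,(aw)^{-1})$ and $(w,b,(wb)^{-1})$. The function of $a$, respectively $b$, is the sign of the expression inside the absolute value.

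Let $I$ be the expectation in the claim. Apply Cauchy–Schwarz to duplicate $x_1$, which removes the factor of $\mathsf c$ that does not depend on $x_1$. Apply it again to duplicate $x_3$, which removes the factors that do not depend on $x_3$. The remaining factors do not depend on $x_2$, so
$$I^4\le\mathbb E_{x_1,x_1',x_3,x_3'}\Big|\mathbb E_{x_2}\big[s(x_1x_2x_3)\,s(x_1'x_2x_3)\,s(x_1x_2x_3')\,s(x_1'x_2x_3')\big]\Big|.$$
Substitute $w=x_1x_2x_3$, $\ a=x_1'x_1^{-1}$, and $b=x_3^{-1}x_3'$. Put $s_b(w)=s(w)s(wb)$. The first bound in (A.1), applied to $s_b$, gives
$$I^4\le\mathbb E_{a,b}\big|\mathbb E_w[s_b(w)s_b(aw)]\big|\le\lambda+\mathbb E_b\big[(\mathbb E s_b)^2\big].$$
Since $\mathbb Es=0$ and $|s_b|\le1$, the second bound in (A.1) gives
$$\mathbb E_b\big[(\mathbb Es_b)^2\big]\le\mathbb E_b|\mathbb Es_b|\le\lambda.$$
Hence $I^4\le2\lambda$. ∎
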